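\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsfonts,amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\I{{\rm i}}
\def\der{\partial}
\def\CA{{\cal A}}
\def\CE{{\cal E}}
\def\ad{{\rm ad}}
\def\ind{{\rm ind}}

\begin{document}

\title{On the differential operators that commute with a convolution operator on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $K$ be the operator of convolution on $[-1,1]$ with a function
$k$ that is analytic apart from a possible simple pole at $0$. For
$k(z)=\sin (cz)/z$, the operator $K$ commutes with the prolate
spheroidal differential operator, and all the kernels that admit a
commuting operator of order two are known. We find all the kernels
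that admit a non-scalar commuting differential operator {\em of any
order}. Those of infinite rank without a pole form three explicit
families, and the least order of a commuting operator is unbounded
on them. As a consequence, time and band limiting to several
intervals, or to several bands, commutes with no non-scalar
differential operator.
\end{abstract}

\section{Introduction}

Throughout, $I:=[-1,1]$; $\I :=\sqrt{-1}$; $\der :=d/dx$;
$A_1:=\C\langle x,\der \rangle$ is the first {\em Weyl algebra};
$\CE :=\bigoplus_{\lambda\in\C}\C [z]e^{\lambda z}$ is the algebra
of {\em exponential polynomials}; a {\em kernel} is a function
$k\notin\CE$ that is holomorphic in a connected neighbourhood of
$[-2,2]$, apart from at most a simple pole at $0$;
$$Kf(x):=\int_{-1}^1k(x-y)f(y)\,dy$$
is the corresponding {\em convolution operator} (a principal value
if $k$ has a pole); and the {\em centralizer} $C(K)$ consists of
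the differential operators $L=\sum_{j=0}^Nu_j(x)\der^j$,
$u_j\in C^\infty (I)$, such that $LKf=KLf$ on $(-1,1)$ for all
$f\in C^\infty (I)$. No boundary conditions are imposed on $f$.

\medskip

{\bf The Commutation Problem, \cite{Mor}, \cite{Gr}}: {\em for which
kernels does $K$ commute with a non-scalar differential operator?}

\medskip

The theory of time and band limiting rests on the fact that, for
$k=\sin (cz)/z$, the operator $\Pi :=\der (x^2-1)\der +c^2x^2$
belongs to $C(K)$, see Slepian and Pollak \cite{SP}, \cite{Sl}. For
order two, the Problem was solved by Morrison \cite{Mor} for even
kernels (the answer is $\sinh (bz)/\sinh (cz)$ and its limits, see
also Widom \cite{Wi}), and by Grabovsky and Hovsepyan \cite{GH} for
complex kernels with a possible simple pole. Operators of higher
order were taken up by Gr\"unbaum \cite{Gr}. For band-pass kernels,
low orders were examined in \cite{Sen}. Many integral operators
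with a commuting operator of high order, in general not
convolutions, are constructed in \cite{CY} and \cite{CGYZ}. To our
knowledge, no classification without a bound on the order has been
given.

\medskip

Two types of kernels enter the answer. A kernel is of {\em
nilpotent type} if
\begin{equation}\label{nil}
k=\frac{1}{z}\sum_{\nu =1}^{\beta}\gamma_\nu e^{\lambda_\nu z}+E(z)
\end{equation}
where $\gamma_\nu\in\C^*$, the $\lambda_\nu$ are distinct and
$E\in\CE$. We put $\alpha :=2$, and call $k$ {\em reduced} if
$E\in\sum_\nu\C [z]e^{\lambda_\nu z}$. A kernel is of {\em
semi-simple type} if, for some $\mu\in\C^*$,
\begin{equation}\label{ss}
k=\frac{1}{1-e^{\mu z}}\sum_{\nu =1}^{s}Q_\nu (z)e^{\lambda_\nu z}+E(z)
\end{equation}
where $0\neq Q_\nu\in\C [z]$, the $\lambda_\nu$ are distinct modulo
$\mu\Z$ and $E\in\CE$. We put
$$\alpha :=\#\{ e^{\mu},e^{-\mu}\},\qquad \beta :=\sum_\nu (1+\deg Q_\nu ),$$
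and call $k$ {\em reduced} if, for a suitable choice of the
$\lambda_\nu$ modulo $\mu\Z$ and of finite sets $F_\nu$ of positive
integers,
\begin{equation}\label{red}
k=\sum_{\nu =1}^sQ_\nu (z)e^{\lambda_\nu z}\psi_{F_\nu}(z)\quad
{\rm where}\quad \psi_F(z):=\frac{1}{1-e^{\mu z}}-\sum_{j\in F}e^{j\mu z}.
\end{equation}
The two types exclude each other, and the possible $\mu$ are the
nonzero elements of an infinite cyclic group (Lemma \ref{types}).
Unless stated otherwise, $\mu$ is a generator of this group.

\medskip

The Problem is settled by the first of the four theorems below.

\begin{theorem}\label{main}
$C(K)\neq\C$ iff the kernel $k$ is of nilpotent or semi-simple type
and either $\alpha\beta <4$, or $\alpha\beta =4$ and $k$ is reduced.
\end{theorem}

\begin{theorem}\label{regular}
Suppose that the kernel $k$ has no pole at $0$. Then $C(K)\neq\C$
iff $k$ belongs to one of the following families (here
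$\gamma\in\C^*$, and $\mu$ need not be a generator).
\begin{enumerate}
\item $k=\gamma (e^{\lambda_1z}-e^{\lambda_2z})/z+P_1(z)e^{\lambda_1z}
+P_2(z)e^{\lambda_2z}$ where $\lambda_1\neq\lambda_2$ and $P_1$,
$P_2$ are arbitrary polynomials.
\item $k=\gamma (e^{\lambda_1z}\psi_{F_1}-e^{\lambda_2z}\psi_{F_2})$
with $\lambda_1-\lambda_2\notin\mu\Z$, or
$k=\gamma ze^{\lambda z}\psi_F$. In both cases $\mu\notin\I\R$ or
$0<|\mu |<\pi$.
\item $k$ is given by (\ref{red}) with $\mu =\pi\I$ and $\beta =4$,
and $\sum_\nu Q_\nu (z)e^{\lambda_\nu z}$ vanishes at $z=0,\pm 2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{algebra}
Let $k$ be reduced with $\alpha\beta =4$. Put $\phi :=x^2-1$ for the
nilpotent type and $\phi :=\cosh (\mu x)-\cosh \mu$ for the
semi-simple type. Then $C(K)$ is a commutative algebra. The leading
term of each of its nonzero elements is a scalar multiple of
$\phi^n\der^{\beta n}$ for some $n\geq 0$, and all sufficiently
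large $n$ occur.
\end{theorem}

\begin{theorem}\label{several}
Let $k\notin\CE$ be analytic on $\R$, and let $J$ be a finite union
of at least two disjoint compact intervals of positive length. Then
the operator $f\mapsto\int_Jk(x-y)f(y)\,dy$ on $C^\infty (J)$
commutes with no non-scalar differential operator with coefficients
in $C^\infty (J)$.
\end{theorem}

{\it Remarks}. 1. Exponential polynomials are excluded because they
are trivial: if $p(\der )k=0$ then $K$ has finite rank, and $LK=KL=0$
for $L=p(\der )(1-x^2)^{\deg p}p(\der )$. Nothing is claimed about
non-analytic kernels such as $e^{-|z|}$.

2. Morrison's kernels lie in families 1 and 2, with $P_\nu =0$ and
empty sets $F_\nu$. The least order of a commuting operator is
unbounded on family 1 (Example 3), so no analysis of a fixed order
could produce the list. We make no claim of novelty for individual
kernels of low order.

3. The terms $P_\nu e^{\lambda_\nu z}$ are analogues of the point
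masses of H.~L.~Krall \cite{Kr}, and the sets $F_\nu$ are analogues
of the deleted masses of Dur\'an \cite{Dur}. Both occur for
orthogonal polynomials that are eigenfunctions of operators of
higher order, see also Castillo and Shapiro \cite{CS}. No result of
these papers is used.

\medskip

The theorems show that the example of Slepian and Pollak is the
only one among band-limiting filters.

\begin{corollary}\label{band}
Let $J$ be a finite union of disjoint compact intervals of positive
length, and let $k(z)=\int w(\xi )e^{\I\xi z}d\xi$ where
$0\neq w\in L^1(\R )$ has compact support. Convolution with $k$ on
$J$ commutes with a non-scalar differential operator iff $J$ is an
interval and $w$ is a multiple of the indicator function of an
interval.
\end{corollary}

{\it Proof}. The function $k\neq 0$ is entire and tends to $0$ at
both ends of $\R$, so $k\notin\CE$. Suppose that a non-scalar
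commuting operator exists. By Theorem \ref{several}, $J$ is an
interval, and we may assume that $J=I$. Kernels of semi-simple type
have poles (Lemma \ref{types}.(3)), so $k$ lies in family 1. An
exponential polynomial that is $o(|z|)$ on $\R$ has purely
imaginary exponents and constant coefficients. For $zk$, this gives
$P_1=P_2=0$ and $\lambda_1,\lambda_2\in\I\R$, which determines $w$.
The converse is contained in Theorem \ref{regular}. $\Box$

\medskip

The main tool is an idea of Bavula \cite{Bav}: measure a linear map
by its {\em drop} with respect to a degree function, and read off
its index when the drop is constant. We bound the drop of a
commuting operator at each end point of the interval and at each
frequency $\lambda_\nu$. These bounds add up to the inequality
$\alpha\beta\leq 4$ (Theorem \ref{ineq}). For the semi-simple type,
the bound at the frequencies comes from an eigenvector algebra
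whose eigenspaces, as in \cite{Bav}, are free modules of rank one
over a polynomial algebra. The names of the two types refer to
Dixmier's alternative for inner derivations \cite{Dix}, which holds
here for $\ad (\der )$. Existence is proved by counting the
operators fixed by an anti-involution, a method taken from
\cite{CY} and \cite{CGYZ}. The proofs do not depend on the results
of these papers.

\medskip

{\it Question 1. Is there a similar classification for convolution
operators on a ball in $\R^n$?}

\section{Linear maps of constant drop, proof of Theorem \ref{several}}\label{DROP}

This section contains the necessary conditions. Theorem
\ref{several} is deduced from them at its end.

Let $v$ be a degree function on a vector space. Following
\cite{Bav}, the {\em drop} of a linear map $L$ at a vector $f\neq 0$
is $v(Lf)-v(f)$.

\medskip

{\it Example 1}. Let $V:=\C ((x^{-1}))$, $v:=\deg_x$,
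$V_{\leq n}:=\{ f\, |\, v(f)\leq n\}$ and $\theta :=x\der$. A
nonzero element $L\in A_1$ can be written in two ways:
\begin{equation}\label{two}
L=\sum_{j=0}^Mx^jp_j(\der )=\sum_{h\leq\Delta}x^hf_h(\theta ),
\qquad p_M\neq 0,\;\; f_\Delta\neq 0.
\end{equation}
The term $x^hf_h(\theta )$ collects the monomials $x^i\der^j$ of $L$
with $i-j=h$, and $\deg f_h$ is the largest $j$ among them. Since
$Lx^n=f_\Delta (n)x^{n+\Delta}+\cdots$, the map $L$ has the constant
drop $\Delta$ at all the series whose degree is not a root of
$f_\Delta$.

\medskip

The next lemma is the counterpart, for series, of the relation
between drop and index in \cite[Theorem 2.2]{Bav}; compare also
Malgrange \cite{Mal}.

\begin{lemma}\label{index}
Let $L$ be as in (\ref{two}). Suppose that $L$ preserves a subspace
$U\subseteq V$ that contains some $V_{\leq -n}$ with finite
codimension. Then $\ind (L|_U)=\Delta$ and $\Delta\leq M/2$, and the
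polynomial $p_M$ vanishes at $0$ to order at least $M/2$.
\end{lemma}

{\it Proof}. For $n\gg 0$, the drop of $L$ on $V_{\leq -n}$ is
constant. By successive approximation, $L$ maps $V_{\leq -n}$
bijectively onto $V_{\leq\Delta -n}$, and both spaces lie in $U$. So
$L|_U$ has the same index as the induced map
$U/V_{\leq -n}\to U/V_{\leq\Delta -n}$ of finite dimensional spaces,
namely $\Delta$. Hence $\dim\ker (L|_U)\geq\Delta$.

The kernel has a basis of series of distinct degrees, and these
degrees are roots of $f_\Delta$. Therefore $\deg f_\Delta\geq\Delta$.
The monomial $x^{\Delta +\deg f_\Delta}\der^{\deg f_\Delta}$ occurs in
$L$, so $2\Delta\leq M$. If $x^M\der^j$ occurs in $L$ then
$M-j\leq\Delta$, and so $j\geq M/2$. $\Box$

\medskip

{\it Example 2}. Let $c\in\R$, $t:=x-c$, $\theta_c:=t\der$, and let
$L=\sum_{j=0}^Nu_j\der^j$, $u_N\neq 0$, have coefficients holomorphic
at $c$. Collecting the monomials $t^i\der^j$ with $j-i=h>0$, we get
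\begin{equation}\label{gh}
L=\sum_{h=1}^Ng_h(\theta_c)\der^h+L',\qquad \deg g_h\leq N-h,
\end{equation}
where $L'$ is a polynomial in $\theta_c$ with holomorphic
coefficients. The largest $h$ with $g_h\neq 0$, if there is one, is
the drop of $L$ at $t^n$, $n\gg 0$, for the degree function
$-{\rm ord}_c$.

\medskip

{\it Definition}. Let $H_c$ be the indicator function of
$[c,\infty )$. The operator $L$ is {\em admissible at $c$} if
$L(H_cf)=H_cLf$, as distributions, for all functions $f$ that are
smooth near $c$. Such operators form an algebra.

\begin{lemma}\label{end}
$L$ is admissible at $c$ iff $g_h(-1)=\cdots =g_h(-h)=0$ for all
$h\geq 1$. In this case, $g_h=0$ for $h>N/2$, and $u_N$ vanishes at
$c$ to order at least $N/2$.
\end{lemma}

{\it Proof}. The operators $\theta_c$ and $L'$ are admissible.
Moreover,
$$\der^h(H_cf)-H_c\der^hf=\sum_{i<h}f^{(i)}(c)\delta_c^{(h-1-i)},
\qquad \theta_c\delta_c^{(j)}=-(j+1)\delta_c^{(j)}.$$
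Therefore
$$L(H_cf)-H_cLf=\sum_{h\geq 1}\sum_{i=0}^{h-1}g_h(i-h)f^{(i)}(c)\delta_c^{(h-1-i)},$$
and the first statement follows. If $L$ is admissible and
$g_h\neq 0$ then $h\leq\deg g_h\leq N-h$. A monomial $t^i\der^N$ of
$L$ with $i<N/2$ would make $g_{N-i}$ nonzero. $\Box$

\medskip

{\bf The algebra $\CA$}. Fix a kernel $k$. For $L=\sum u_j\der^j$,
let
$$L^\dagger :=\sum (-\der )^j\circ u_j(x),\qquad
L^\sharp :=\sum\der^j\circ u_j(-x).$$
Both maps are anti-involutions. Let $\CA$ be the set of differential
operators with coefficients in $C^\infty (-1,1)$ such that
\begin{equation}\label{ident}
L_xk(x-y)=L^\dagger_yk(x-y)\quad {\rm for\;all\;distinct}\;\;x,y\in (-1,1).
\end{equation}
Operators in $x$ commute with operators in $y$, so $\CA$ is an
algebra. It contains $\der$. After the substitution $y\mapsto -y$,
the identity reads $\Theta_k(L)=0$ where
$$\Theta_k(L):=L_xk(x+y)-L^\sharp_yk(x+y).$$
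This shows that $\CA^\sharp =\CA$. In the variables $x$ and $z:=x+y$,
\begin{equation}\label{theta}
\Theta_k(u(x)p(\der ))=p(\der_z)\big[ (u(x)-u(x-z))k(z)\big] .
\end{equation}

We shall use the following fact twice.

\medskip

$(*)$ {\em A differential operator of order at most $N$ with smooth
coefficients that annihilates $k,k',\ldots ,k^{(N)}$ is zero.}

\medskip

Indeed, otherwise its leading coefficient has no zeros on some
interval. The $N+1$ solutions are then linearly dependent on this
interval, which gives $k\in\CE$.

\begin{lemma}\label{types}
Let $G:=\{\mu\in\C\, |\, (1-e^{\mu z})k\in\CE\}$, a subgroup of $\C$.
\begin{enumerate}
\item $k$ is of nilpotent type iff $zk\in\CE$, and then $G=0$.
\item $k$ is of semi-simple type iff $G\neq 0$, and then $G$ is an
infinite cyclic group.
\item If $k$ is written as in (\ref{ss}), for any $0\neq\mu\in G$,
then any $\beta$ consecutive points of the progression
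$2\pi\I\Z /\mu$ include a pole of $k$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. The equivalence is clear. The algebra $\CE /z\CE$ is
the group algebra of $(\C ,+)$, hence a domain, and the class of $zk$
in it is nonzero. If $\mu\in G$ then $(1-e^{\mu z})zk\in z\CE$, so
$\mu =0$.

2. Let $0\neq\mu\in G$. The algebra $\CE /(1-e^{\mu z})\CE$ is the
group algebra of $\C /\mu\Z$ over $\C [z]$. The class of
$(1-e^{\mu z})k$ in it is nonzero, and writing it as
$\sum_\nu Q_\nu e^{\lambda_\nu z}$ gives (\ref{ss}). This class is
annihilated by $1-e^{\mu'z}$ for every $\mu'\in G$. So $G/\mu\Z$ acts
freely on its finite support. Thus $G/\mu\Z$ is finite, and $G$ is
cyclic.

3. At $z=2\pi\I j/\mu$, the numerator in (\ref{ss}) equals
$\sum_\nu Q_\nu (2\pi\I j/\mu )\zeta_\nu^j$, where the numbers
$\zeta_\nu =e^{2\pi\I\lambda_\nu /\mu}$ are nonzero and distinct. As a
function of $j\in\Z$, this is a nonzero solution of a linear
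recurrence of order $\beta$ with nonzero extreme coefficients. It
cannot vanish $\beta$ times in a row. $\Box$

\medskip

For $0\neq\mu\in G$ and $j\in\Z$, let $d_j$ be the monic polynomial of
least degree such that $d_j(\der_z)$ annihilates $(1-e^{-j\mu z})k$.
So $d_0=1$ and $\deg d_{-j}=\deg d_j$. By (\ref{theta}),
\begin{equation}\label{eig}
e^{j\mu x}p(\der )\in\CA\quad {\rm iff}\quad d_j\;{\rm divides}\;p.
\end{equation}

\begin{proposition}\label{alt}
If $k$ is of nilpotent type then $\CA\subseteq A_1$. If $k$ is of
semi-simple type and $G=\mu\Z$ then
$\CA =\bigoplus_{j\in\Z}e^{j\mu x}d_j(\der )\C [\der ]$. In all other
cases, $\CA =\C [\der ]$.
\end{proposition}

{\it Proof}. {\em Claim: the space $\CA_{\leq N}$ of operators of
order at most $N$ in $\CA$ is finite dimensional.}

Suppose that the coefficients of $L\in\CA_{\leq N}$ vanish at $0$ to
order $2N+1$. Then those of $L^\dagger$ vanish to order $N+1$.
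Differentiating (\ref{ident}) $i$ times in $y$ at $y=0$ gives
$Lk^{(i)}=0$ for $0\leq i\leq N$. By $(*)$, $L=0$. The Claim follows.

The derivation $\ad (\der )$ differentiates the coefficients and
preserves $\CA_{\leq N}$. By the Claim, the coefficients are
exponential polynomials, and
$\CA =\bigoplus_{\rho\in\C}(\CA\cap e^{\rho x}A_1)$.

Let $L=e^{\rho x}\sum_{j\leq M}x^jp_j(\der )\in\CA$ with $p_M\neq 0$.
Applying $(\ad (\der )-\rho )^M$ shows that
$e^{\rho x}p_M(\der )\in\CA$. By (\ref{theta}), $p_M(\der_z)$
annihilates $(1-e^{-\rho z})k$, so $\rho\in G$. If $M\geq 1$ then
applying $(\ad (\der )-\rho )^{M-1}$ shows that
$e^{\rho x}(xp_M(\der )+q(\der ))\in\CA$ for some polynomial $q$. By
(\ref{theta}),
\begin{equation}\label{second}
p_M(\der_z)[ze^{-\rho z}k]+q(\der_z)[(1-e^{-\rho z})k]=0.
\end{equation}
The second summand lies in $\CE$. Hence $ze^{-\rho z}k\in\CE$, and $k$
is of nilpotent type. The proposition now follows from Lemma
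\ref{types} and (\ref{eig}). $\Box$

\medskip

In particular, the elements of $\CA$ have entire coefficients, and
(\ref{ident}) extends to complex $x$ and $y$ by analytic
continuation.

\begin{proposition}\label{cent}
$C(K)$ consists of the operators in $\CA$ that are admissible at $1$
and at $-1$.
\end{proposition}

{\it Proof}. Let $\chi$ be the indicator function of $I$, and let
$L\in C(K)$. Take $f\in C_c^\infty (-1,1)$ and $x$ outside the support
of $f$. Integration by parts in $KLf(x)=LKf(x)$ gives (\ref{ident}).
So $L\in\CA$.

Next, let $f$ be smooth and supported in a small neighbourhood of
$c=\pm 1$. Then $L(\chi f)-\chi Lf=q(\der )\delta_c$ for some
polynomial $q$. For $x\in (-1,1)$ outside this neighbourhood,
(\ref{ident}) gives
$$0=LKf(x)-KLf(x)=\langle L(\chi f)-\chi Lf,\,k(x-\cdot )\rangle
=(q(\der )k)(x-c).$$
Since $k\notin\CE$, we get $q=0$. Thus $L$ is admissible at $c$.

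Conversely, let $L\in\CA$ be admissible at $\pm 1$. For a distribution
$w$ supported in $I$, the function
$\Phi_w(\zeta ):=\langle w,k(\zeta -\cdot )\rangle$ is holomorphic at
the non-real points near $(-1,1)$. By (\ref{ident}),
$L\Phi_w=\Phi_{Lw}$. For $f\in C^\infty (I)$, we obtain
$L\Phi_{\chi f}=\Phi_{\chi Lf}$. By the Sokhotski--Plemelj formula,
$Kf$ is the mean of the two boundary values of $\Phi_{\chi f}$ on
$(-1,1)$. An operator with holomorphic coefficients commutes with
taking boundary values. Hence $LKf=KLf$. $\Box$

\medskip

{\bf The bounds at the frequencies}. We start with the semi-simple
type.

\begin{lemma}\label{dj}
Let $k$ be written as in (\ref{ss}), for any $0\neq\mu\in G$. There
is an integer $\epsilon\geq 0$ such that $\deg d_j=\beta j+\epsilon$
for all $j\gg 0$. Moreover, $\epsilon =0$ iff $k$ is reduced.
\end{lemma}

{\it Proof}. For a polynomial $P\neq 0$, put $\ell (P):=1+\deg P$, and
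put $\ell (0):=0$. The least order of a nonzero operator with constant
coefficients that annihilates $\sum P_\lambda e^{\lambda z}\in\CE$ is
$\sum\ell (P_\lambda )$. Write
$(1-e^{\mu z})k=\sum_\lambda E_\lambda e^{\lambda z}$ with
$E_\lambda\in\C [z]$, and let $r_\lambda :=\sum_{i\geq 0}E_{\lambda -i\mu}$.
For $j\geq 1$,
$$(1-e^{j\mu z})k=\sum_\lambda (r_\lambda -r_{\lambda -j\mu})e^{\lambda z},
\qquad {\rm so}\qquad \deg d_j=\sum_\lambda\ell (r_\lambda -r_{\lambda -j\mu}).$$
Only finitely many cosets of $\mu\Z$ contribute. Fix one of them, and
put $Q:=Q_\nu$ if it contains $\lambda_\nu$, and $Q:=0$ if it contains
no $\lambda_\nu$. We can choose a point $\lambda$ in it and $n\geq 0$
so that $r_{\lambda +i\mu}=0$ for $i<0$ and $r_{\lambda +i\mu}=Q$ for
$i\geq n$. For $j\geq n$, the contribution of the coset is
$$j\ell (Q)+\sum_{i=0}^{n-1}\big(\ell (r_{\lambda +i\mu})
+\ell (Q-r_{\lambda +i\mu})-\ell (Q)\big) .$$
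Since $\ell (Q)\leq\max\{\ell (r),\ell (Q-r)\}$, each term of the sum
is non-negative, and it is zero iff $r_{\lambda +i\mu}\in\{ 0,Q\}$.
This proves the formula. It also shows that $\epsilon =0$ iff on every
coset the $r_\lambda$ take only the values $0$ and $Q$.

The last condition is equivalent to (\ref{red}): take for
$\lambda_\nu$ the first point of its coset with $r_{\lambda_\nu}\neq 0$,
and put $F_\nu :=\{ i>0\, |\, r_{\lambda_\nu +i\mu}=0\}$. $\Box$

\medskip

Now let $k$ be of nilpotent type. Write
$k=\sum_\lambda e^{\lambda z}k_\lambda$ where
$k_\lambda =\gamma /z+P(z)$, with $\gamma\in\C$ and $P\in\C [z]$
depending on $\lambda$. For $L\in A_1$, let
$L^{(\lambda )}:=e^{-\lambda x}Le^{\lambda x}$. This automorphism fixes
$x$, sends $\der$ to $\der +\lambda$ and commutes with $\sharp$. Hence
$\Theta_k(L)=\sum_\lambda e^{\lambda (x+y)}\Theta_{k_\lambda}(L^{(\lambda )})$.
Distinct exponentials are linearly independent over the rational
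functions, so
\begin{equation}\label{split}
L\in\CA\quad {\rm iff}\quad \Theta_{k_\lambda}(L^{(\lambda )})=0\;\;
{\rm for\;all}\;\lambda .
\end{equation}

\begin{lemma}\label{freq}
Let $k$ be of nilpotent type, and let $L\in\CA$ be as in (\ref{two})
with $M\geq 1$. Then $\deg p_M\geq\beta M/2+\epsilon$, where $\epsilon$
is the number of exponents of $E$ other than the $\lambda_\nu$.
\end{lemma}

{\it Proof}. Fix $\lambda$ with $k_\lambda =\gamma /z+P\neq 0$. The
coefficient of $x^M$ in $L^{(\lambda )}$ is $p_M(\der +\lambda )$.

Let $\gamma\neq 0$. Differentiating the identity in (\ref{split}) in
$y$ at $y=0$ shows that $L^{(\lambda )}$ preserves the span of the
derivatives $k_\lambda^{(i)}(x)$, $i\geq 0$. So it preserves the
closure $U$ of this span in $V$. For $i>\deg P$, $k_\lambda^{(i)}$ is
a nonzero multiple of $x^{-i-1}$. Thus Lemma \ref{index} applies to
$U$, and $p_M$ vanishes at $\lambda$ to order at least $M/2$.

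Let $\gamma =0$. If $p_M(\lambda )\neq 0$ then $L^{(\lambda )}_xP(x+y)$
has degree $M+\deg P$ in $x$, whereas $(L^{(\lambda )})^\sharp_yP(x+y)$
has degree at most $\deg P$ in $x$. This contradicts (\ref{split}), so
$p_M(\lambda )=0$. $\Box$

\begin{theorem}\label{ineq}
Let $T\subset\R$ be a non-empty finite set, and let $L\in\CA$ be a
non-scalar operator of order $N$ that is admissible at all points of
$T$. Then $k$ is of nilpotent or semi-simple type. Put $\alpha_T:=\# T$
in the first case and $\alpha_T:=\#\{ e^{\mu c}\, |\, c\in T\}$ in the
second.
\begin{enumerate}
\item $\alpha_T\beta\leq 4$, and if equality holds then $k$ is reduced.
\item If $T=\{\pm 1\}$ and $\alpha\beta =4$ then $\beta$ divides $N$,
and $u_N$ is a scalar multiple of $\phi^{N/\beta}$.
\end{enumerate}
\end{theorem}

{\it Proof}. If $N=0$ then (\ref{ident}) says that $u_0$ is constant.
So $N\geq 1$. By Lemma \ref{end}, $u_N$ vanishes to order at least
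$N/2$ at each point of $T$. In particular, $L\notin\C [\der ]$, and the
first statement follows from Proposition \ref{alt}.

{\em The nilpotent type}. Here $L\in A_1$ and
$M\geq\deg u_N\geq\alpha_TN/2$. By Lemma \ref{freq},
$$N\geq\deg p_M\geq\beta M/2+\epsilon\geq\alpha_T\beta N/4+\epsilon .$$
This gives statement 1. Under the hypotheses of statement 2, we have
$\beta =2$ and $\deg u_N=M=N$. So $N$ is even and $u_N$ is a multiple
of $(x^2-1)^{N/2}$.

{\em The semi-simple type}. Suppose first that $N$ is large. By
Proposition \ref{alt}, $u_N$ is a Laurent polynomial in $w:=e^{\mu x}$.
Let $j_-$ and $j_+$ be its extreme exponents. It has $\alpha_T$
distinct zeros in $\C^*$ of multiplicity at least $N/2$, so
$j_+-j_-\geq\alpha_TN/2$. Thus $j:=\max\{ j_+,-j_-\}\geq\alpha_TN/4$.
The operator $L$ has a nonzero component in $e^{j\mu x}\C [\der ]$ or
in $e^{-j\mu x}\C [\der ]$. By Proposition \ref{alt} and Lemma \ref{dj},
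$$N\geq\deg d_j=\beta j+\epsilon\geq\alpha_T\beta N/4+\epsilon .$$
This gives statement 1. Under the hypotheses of statement 2, all these
inequalities are equalities. Then $j_+=-j_-=N/\beta$, and the only
zeros of $u_N$ in $\C^*$ are $e^{\pm\mu}$, of multiplicity $N/2$. Since
$2\phi =w^{-1}(w-e^{\mu})(w-e^{-\mu})$, $u_N$ is a multiple of
$\phi^{N/\beta}$.

For arbitrary $N$, apply this to $L^r$ with $r\gg 0$. In statement 2,
we find that $u_N^r$ is a multiple of $\phi^{rN/\beta}$. Comparing the
top exponents in $w$ shows that $\beta$ divides $N$, and the statement
follows. $\Box$

\medskip

{\bf Proof of Theorem \ref{several}}. We may assume that one component
of $J$ is $I$. Let $L$ be a commuting operator. As in Proposition
\ref{cent}, the identity (\ref{ident}) holds in the interior of
$J\times J$. So $L$ agrees on $I$ with an operator $L_1\in\CA$. This
operator has entire coefficients and satisfies (\ref{ident}) on $\R^2$.
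Hence $(L-L_1)_xk(x-y)=0$ for $x\in J$ and $y\in I$. Differentiating in
$y$ and using $(*)$, we get $L=L_1$ on $J$. As in Proposition
\ref{cent}, $L_1$ is admissible at each point of the set $T$ of end
points of $J$.

Suppose that $L$ is not a scalar. By Theorem \ref{ineq}, $k$ is of one
of the two types. Since $k$ has no pole at $0$, we have $\beta\geq 2$.
For the semi-simple type, $\mu\notin\I\R$ by Lemma \ref{types}.(3),
because $k$ has no real poles. In both cases $\alpha_T=\# T\geq 4$. So
$\alpha_T\beta\geq 8$, which contradicts Theorem \ref{ineq}. $\Box$

\section{Proofs of Theorems \ref{main}, \ref{regular} and \ref{algebra}}\label{EXIST}

It remains to construct commuting operators. We look for them among
the operators with $L^\sharp =L$. Admissibility at $c$ says that the
boundary term at $c$ in Green's formula for $L$ vanishes, so it is
preserved by $\dagger$. Since $\sharp$ is $\dagger$ followed by the
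reflection $x\mapsto -x$, the operator $L$ is admissible at $1$ iff
$L^\sharp$ is admissible at $-1$. Consequently,
$C(K)^\sharp =C(K)$. Moreover, an operator $L=L^\sharp\in\CA$ lies in
$C(K)$ as soon as it is admissible at $1$.

\begin{lemma}\label{count1}
Let $W$ be a vector space of operators of order at most $2l$ with
entire coefficients.
\begin{enumerate}
\item The operators admissible at $1$ have codimension at most
$l(l+1)$ in $W$.
\item If $l=2n$, and the elements of $W$ are $\sharp$-invariant and
have $2$-periodic coefficients, then the codimension is at most
$2n(n+1)$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. In (\ref{gh}), the polynomial $g_h$ has $2l+1-h$
coefficients. So Lemma \ref{end} imposes at most $\min\{ h,2l+1-h\}$
independent conditions on it. The sum of these numbers over
$1\leq h\leq 2l$ is $l(l+1)$.

2. Now the operators are also invariant under the anti-involution
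$t\mapsto -t$, $\der\mapsto\der$, where $t=x-1$. It sends $\theta_1$ to
$-\theta_1-1$, and $g(\theta_1)\der^h$ to $g(-\theta_1-h-1)\der^h$. So
$g_h$ is even with respect to the midpoint of $\{ -1,\ldots ,-h\}$. The
number of conditions on $g_h$ is therefore at most
$\min\{\lceil h/2\rceil ,\lceil (2l+1-h)/2\rceil\}$. The sum of these
numbers is $2\sum_{h=1}^{2n}\lceil h/2\rceil =2n(n+1)$. $\Box$

\medskip

Let $W_n$ be the space of $\sharp$-invariant elements of $A_1$ of
degree at most $2n$ in $x$ and at most $2n$ in $\der$. On the monomials
$x^i\der^j$, the involution $\sharp$ is triangular with diagonal
entries $(-1)^i$. So $\dim W_n=(n+1)(2n+1)$. The automorphisms
$L\mapsto L^{(\lambda )}$ preserve $W_n$.

\begin{lemma}\label{count2}
Let $k_0=\gamma /z+P(z)$ where $P$ is a polynomial of degree less than
$d$. The kernel of $\Theta_{k_0}$ on $W_n$ has codimension at most
$n(n+1)/2+d^2$. If $\gamma =0$, the codimension is also at most
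$d(2n+d)$.
\end{lemma}

{\it Proof}. If $\gamma =0$, it suffices to require $L_xP(x+y)=0$. This
polynomial has degree less than $2n+d$ in $x$ and less than $d$ in $y$,
which proves the second statement.

Write $L=\sum_hx^hf_h(\theta )\in W_n$. Then $\deg f_h\leq 2n-h$, and
$L^\sharp =L$ means that $f_h(-\theta -h-1)=(-1)^hf_h(\theta )$. So, for
$h=2n+1-m$, the polynomial $f_h$ lies in a space of dimension
$\lceil m/2\rceil$. We first require that $f_h=0$ for all $h>n$. This
takes at most $\sum_{m=1}^n\lceil m/2\rceil$ conditions, and it bounds
the drop of $L$ by $n$.

By (\ref{theta}), $\Theta_{1/z}(x^i\der^j)$ is a homogeneous polynomial
in $x,y$ of degree $i-j-1$ (zero if $i\leq j$). So $\Theta_{1/z}(L)$ now
has total degree less than $n$. The polynomial $L_xP(x+y)$ has total
degree less than $n+d$, and degree less than $d$ in $y$. Since
$L^\sharp =L$, the polynomial $\Theta_{k_0}(L)$ is antisymmetric in
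$x,y$. Hence it lies in the span of the antisymmetric polynomials of
degree less than $n$ and of the polynomials
$$x^iy^j-x^jy^i,\qquad 0\leq j<d,\;\; n\leq i+j<n+d.$$
This span has dimension at most $\sum_{m=1}^n\lfloor m/2\rfloor +d^2$.
The total number of conditions is at most $\sum_{m=1}^nm+d^2$. $\Box$

\begin{proposition}\label{exist}
Let $k$ be written as in (\ref{nil}), or as in (\ref{ss}) for any
$0\neq\mu\in G$, and let $\alpha$, $\beta$ be computed from this
expression.
\begin{enumerate}
\item If $\alpha\beta <4$ then $\dim C(K)=\infty$.
\item If $\alpha\beta =4$ and $k$ is reduced then the operators of order
at most $\beta n$ in $C(K)$ form a space of dimension at least $n-O(1)$.
\end{enumerate}
\end{proposition}

{\it Proof}. {\em The nilpotent type}. By (\ref{split}), Lemma
\ref{count1}.(1) and Lemma \ref{count2},
$$\dim (W_n\cap C(K))\geq (n+1)(2n+1)-n(n+1)-\beta\,\frac{n(n+1)}{2}-R_n,$$
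where $R_n=O(n)$ in general and $R_n=O(1)$ if $k$ is reduced. For
$\beta =1$, the right-hand side is $n^2/2+O(n)$. For $\beta =2$ and $k$
reduced, it is $n+1-O(1)$.

{\em The semi-simple type}. By (\ref{eig}), $\CA$ contains the direct
sum of the spaces $e^{j\mu x}d_j(\der )\C [\der ]$, $j\in\Z$. The map
$\sharp$ preserves the order, exchanges the summands with indices $j$
and $-j$, and fixes $\C [\der ]$ pointwise. So the $\sharp$-invariant
elements of order at most $N$ in this sum form a space of dimension
$$D(N):=\sum_{j\geq 0}\max\{ 0,\,N+1-\deg d_j\} .$$
If $\alpha =1$ then $e^{2\mu}=1$, so their coefficients are
$2$-periodic. We apply Lemma \ref{dj} and Lemma \ref{count1}.

If $\alpha\beta <4$ then $D(4n)=8n^2/\beta +O(n)$. Admissibility at $1$
takes at most $2\alpha n^2+O(n)$ conditions. The difference tends to
infinity.

If $\alpha =\beta =2$ and $k$ is reduced then $D(2n)=(n+1)^2+O(1)$, and
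there are at most $n(n+1)$ conditions.

If $\alpha =1$, $\beta =4$ and $k$ is reduced then
$D(4n)=(n+1)(2n+1)+O(1)$, and there are at most $2n(n+1)$ conditions.

In the last two cases the difference is $n+1+O(1)$. $\Box$

\medskip

{\bf Proof of Theorem \ref{main}}. The conditions are necessary by
Proposition \ref{cent} and Theorem \ref{ineq} with $T=\{\pm 1\}$. They
are sufficient by Proposition \ref{exist}. $\Box$

\medskip

{\bf Proof of Theorem \ref{regular}}. Each kernel in the three families
is reduced with $\alpha\beta =4$ for the displayed expression. So
$C(K)\neq\C$ by Proposition \ref{exist}.

Conversely, let $C(K)\neq\C$, and apply Theorem \ref{main}. For the
nilpotent type, the absence of a pole means that $\sum\gamma_\nu =0$.
Hence $\beta =2$, $k$ is reduced, and we get family 1.

For the semi-simple type, let $2m+1$ be the number of points of
$2\pi\I\Z /\mu$ in $[-2,2]$. They are consecutive and none of them is a
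pole, so $\beta\geq 2m+2$ by Lemma \ref{types}.(3).

If $\alpha =2$ then $\beta =2$, $m=0$ and $k$ is reduced. The equality
$m=0$ says that $\mu\notin\I\R$ or $|\mu |<\pi$. Since
$\sum Q_\nu (0)=0$, either $s=2$ and $Q_1=-Q_2=\gamma$, or $s=1$ and
$Q_1=\gamma z$. This is family 2.

If $\alpha =1$ then $\mu\in\pi\I\Z$, so we may take $\mu =m\pi\I$ with
$m\geq 1$. From $2m+2\leq\beta\leq 4$ we get $m=1$ and $\beta =4$, and
then $k$ is reduced. This is family 3. $\Box$

\medskip

{\bf Proof of Theorem \ref{algebra}}. By Proposition \ref{cent}, $C(K)$
is an algebra. The leading terms are given by Theorem \ref{ineq}.(2).
So the dimension of the space of operators of order at most $\beta n$
in $C(K)$ grows by at most one at each step in $n$. By Proposition
\ref{exist}.(2), it fails to grow only finitely many times.

Let $L\in C(K)$. The operator $L-L^\sharp\in C(K)$ changes sign under
$\sharp$, so its leading coefficient is an odd function. This
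coefficient is also a multiple of a power of the even function $\phi$.
Hence $L=L^\sharp$. Thus the anti-automorphism $\sharp$ is the identity
on $C(K)$, and $C(K)$ is commutative. $\Box$

\medskip

{\it Example 3}. Let $k$ belong to family 1 with $P_1,P_2\neq 0$, and
let $L\in C(K)$ be non-scalar of order $N$. Then $M\geq 1$, and
(\ref{second}) with $\rho =0$ gives $p_M(\der_z)(zk)=0$. Therefore
$$N\geq\deg p_M\geq\deg P_1+\deg P_2+4.$$
So the least order of a commuting operator can be arbitrarily large.

\medskip

{\it Example 4}. Let $k=\sin (cz)/z+\kappa\cos (cz)$ where
$c,\kappa\neq 0$. By Example 3, no commuting operator has order two.
With $\Pi =\der (x^2-1)\der +c^2x^2$, the centralizer contains
$$L=\kappa\Pi^2+\big( 4c-2\kappa (c^2+1)\big)\Pi +8\kappa c^2x^2.$$
Indeed, $\Pi$ and $x^2$ are admissible at $\pm 1$, and $L^\dagger =L$.
The identity (\ref{ident}) follows from the three formulas below, in
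which $z=x-y$:
\begin{eqnarray*}
(\Pi_x-\Pi_y)\big(\sin (cz)/z\big) &=& 0,\\
(\Pi_x-\Pi_y)\cos (cz) &=& -2c(x+y)\sin (cz),\\
(\Pi_x+\Pi_y)\big( (x+y)\sin (cz)\big) &=& 4c(x^2-y^2)\cos (cz)
+2(c^2+1)(x+y)\sin (cz).
\end{eqnarray*}

{\it Question 2. What is the least order of a non-scalar element of
$C(K)$, in terms of the polynomials $P_\nu$ or the sets $F_\nu$?}

\medskip

{\it Question 3. Which curves occur as ${\rm Spec}\, C(K)$ in Theorem
\ref{algebra}?}

\end{document}
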